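# Lazy Search Trees from Tournaments

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the performance theorem for lazy search trees (Sandlund and Wild, FOCS 2020). The proof rests on one observation: on any level of a tournament tree, the $\ell$ smallest nodes are children of the $\ell$ smallest nodes one level up. Combined with the rebuilding rule of quake heaps, this replaces the interval data structure and its case analysis. It also removes the $\log\log$ terms from the theorem, which previously required soft heaps together with Fibonacci heaps or Brodal queues. We use only two results without proof: linear-time selection and the access lemma for splay trees.

## 1 Introduction

A balanced binary search tree answers rank, select, membership, predecessor, and successor queries in logarithmic time, and it spends logarithmic time on every insertion to stay prepared for them. A priority queue inserts in constant time, but it only knows the minimum. The *lazy search tree* of Sandlund and Wild [SW20] covers both extremes and the range between them by sorting only as much as the queries demand.

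Two routes to this result are known. The original one cuts the data into intervals of roughly geometric sizes and tracks how each query disturbs them [SW20, RW25]. The other runs a selection algorithm based on soft heaps inside Fibonacci heaps or Brodal queues [SZ22]. The first needs a delicate amortized analysis, and the second needs several substantial data structures.

We present a third route, which uses tournament trees. It is elementary, and it attains the sharper insertion and change-key bounds of the second route.

### 1.1 Model and Results

The model is that of [SW20]. We work with comparisons on a pointer machine and write $\log y$ for $\log_2\max(y,2)$. A *sorted dictionary* stores a multiset $S$ of $n$ keyed elements under the following operations.

- `Construction(S)` creates a dictionary from unsorted elements.
- `Insert(e)` and `Delete(ptr)` add and remove an element.
- `ChangeKey(ptr, k')` gives an element the new key $k'$.
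- `RankBasedQuery(r)` answers a query associated with rank $r$ (see Section 4).
- `Split(r)` returns one dictionary with the $r$ smallest elements and one with the rest.
- `Merge(T1, T2)` unites two dictionaries, where no key of $T_1$ exceeds a key of $T_2$.

The elements are partitioned into nonempty *gaps* $\Delta_1\le\dots\le\Delta_m$. A separating key between each two consecutive gaps assigns every gap a *key range*. Construction yields one gap, an insertion enters a gap whose range contains its key, and a gap disappears when it becomes empty. The implementation may break ties between equal keys.

A query *cuts* a gap at its rank into two gaps of sizes $x$ and $cx$, where $c\ge1$. If the cut falls on an existing end of a gap, we call the query a *duplicate* and set $x=x\log c=0$.

Splits and merges create gap boundaries too, so both count as queries in the next two definitions. (This is implicit in [SW20], which bounds the number of gaps in terms of $q$ and treats every interior boundary as a query rank.)

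- We let $q$ be the number of queries in the history of a dictionary, including the dictionaries it was obtained from. Thus $m\le q+1$.
- An end of a gap is *queried* once a query has created it or fallen on it. Only the two outer ends of a dictionary can be unqueried.

A key change is *cheap* if the new key stays in the range of its gap and moves toward the queried end that is nearest to the element in rank. If neither end is queried, both directions are cheap.

**Theorem 1 (Lazy search tree runtimes).** *There is a deterministic sorted dictionary that supports*

- `Construction` *in $O(n)$ worst-case time;*
- `Insert` *into gap $\Delta_i$ in $O(\min(\log(n/|\Delta_i|),\,\log q))$ worst-case time;*
- `RankBasedQuery` *and* `Split` *in $O(x\log c+\log n)$ amortized time;*
- `Delete` *and* `Merge` *in $O(\log n)$ worst-case time;*
- `ChangeKey` *in $O(1)$ worst-case time if it is cheap, and in $O(\log n)$ worst-case time otherwise.*

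*A sequence of insertions and non-duplicate queries takes $O(B+n)$ time in total, where $B=\sum_{i=1}^m|\Delta_i|\log_2(n/|\Delta_i|)$ refers to the final gaps.*

As in [SW20], any operation sequence that starts from scratch takes time at most the sum of these bounds. The bounds marked worst-case also hold for each individual call.

Theorem 1 of [SW20] is the same statement with three weaker bounds:

- $O(\min(\log(n/|\Delta_i|)+\log\log|\Delta_i|,\,\log q))$ for insertion,
- $O(\min(\log q,\,\log\log|\Delta_i|))$ for a cheap key change, and
- $O(B+\min(n\log\log n,\,n\log q))$ in total.

It therefore follows from the theorem above.

### 1.2 Advantages

1. There are no intervals. Hence there is no rule for merging them, no interval changes sides, and no credit invariant has to be restored for four categories of intervals.
2. Gaps with zero, one, or two queried ends share one representation and one analysis. The data structure does not even record which ends are queried.
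3. We need no soft heaps, Fibonacci heaps, or globally biased search trees. The $O(\log q)$ bound needs no second search tree.

### 1.3 Disadvantages

1. We use $\Theta(n)$ pointers, so we do not recover the separate pointer bound in Theorem 2 of [SW20].
2. We obtain the worst-case update times by queueing updates until the next query (Section 9). Queued updates occupy space, and a single query may have a long queue to process. Its amortized bound is unaffected.

### 1.4 Paper Organization

Section 2 reviews earlier proofs and the sources of our ideas, and Section 3 outlines the argument. Section 4 specifies the queries. Section 5 derives the total running time from the individual bounds. Sections 6 and 7 describe and analyze the data structure, and Section 8 adds split and merge. Section 9 makes the update bounds worst-case and completes the proof.

## 2 Related Work

### 2.1 Intervals

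Sandlund and Wild [SW20] keep the gaps in a globally biased search tree [BST85] and divide each gap into logarithmically many unsorted intervals. Rysgaard and Wild [RW25] carry this design to external memory and streamline its potential function, retaining the intervals and the $\log\log$ terms. Brodal, Iacono, Rysgaard, and Wild [BIRW26] give a simple treatment of the one-sided case. It yields priority queues but does not address queries for arbitrary ranks.

### 2.2 Selectable Heaps

The work closest to ours is by Sandlund and Zhang [SZ22], who first achieved $O(B+n)$ total time and constant-time decrease-key. They extract the $\ell$ smallest of $N$ elements from a Fibonacci heap or Brodal queue in $O(\ell\log(N/\ell))$ time. To do so, they bound sums of node degrees and apply the soft-heap selection algorithm of Kaplan, Kozma, Zamir, and Zwick [KKZZ19].

We take from [SZ22] the plan of representing a gap by such heaps, and we claim no novelty for the division of a gap into thirds or for the doubling search. Our main contribution is that the heap and its selection algorithm can both be elementary.

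### 2.3 Tournaments

Our heap is a variant of Chan's quake heap [Cha13]. The tournament forest, the decrease-key operation, and the idea of discarding all levels above a deficient one are his. We change the condition for discarding so that a potential with a single term suffices. Quake heaps are listed in [SZ22] among the heaps that appear not to support efficient selection; Lemma 5 shows that this variant does.

Pruning candidates by one linear-time selection per round goes back at least to Frederickson and Johnson [FJ84]. Dong, Gu, Sun, and Zhang [DGSZ21] use tournament trees to extract all keys below a given threshold in one batch.

## 3 Technical Overview

The central task is to remove the $x$ smallest or largest elements of a gap in $O(x\log c)$ time while keeping insertions and key changes fast.

Consider a tournament on $N$ elements whose levels shrink geometrically. We find its $\ell$ smallest elements by walking down from the root and keeping the $\ell$ smallest nodes of each level. Only $O(\log(N/\ell))$ levels have more than $\ell$ nodes, and the others have $O(\ell)$ nodes in total. The walk therefore costs $O(\ell\log(N/\ell))$. The same count bounds the number of nodes that disappear when these elements are removed.

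We keep the lower third of a gap in a min-tournament and the upper third in a max-tournament. A cut in the middle third can afford linear time. Matches are played only when a query needs them, so no match has been played next to an unqueried end, and keys there can change freely.

## 4 Rank-Based Queries

Sandlund and Wild let an implementation cut on either side of the queried element. We let $r\in\{0,\dots,n\}$ denote the number of elements left of the cut. We use their two defining properties of a rank-based query in the following form.

- **(Q1)** Given a partition of $S$ into $X\le Y$, described by $|X|$ and a separating key, a constant-time *test* returns a true statement of the form "$r\le|X|$" or "$r\ge|X|$".
- **(Q2)** Suppose the cut has been located within, or at the border of, a nonempty unsorted set $Z$ of elements with known consecutive ranks. Then $r$ can be computed in $O(|Z|)$ time. So can the answer, given the elements adjacent to the cut.

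For select, minimum, and maximum, $r$ is known in advance. For rank, membership, and successor queries on a key $k$, we cut after the last key that is at most $k$. For predecessor, we cut after the last key below $k$. A test then compares $k$ with the separating key.

In [SW20], a test may also consult further aggregates stored in the search tree. Such aggregates can be kept alongside our element counts and play no role below. Like theirs, our tree needs them to be composable in constant time and unaffected by key changes within a gap.

## 5 Upper Bound for Operation Sequences

The last claim of Theorem 1 follows from the others by counting.

**Lemma 2 (Total cost).** *Over a sequence of insertions and non-duplicate queries, the insertion costs $\log(n/|\Delta_i|)$ and the query costs $x\log c+\log n$ sum to $O(B+n)$.*

*Proof.* Let $P=n!/\prod_i|\Delta_i|!$, which is initially $1$. An insertion multiplies $P$ by $(n+1)/(|\Delta_i|+1)\ge\max(1,\,n/(2|\Delta_i|))$. A query multiplies $P$ by $\binom{x+cx}{x}\ge(1+c)^x$. Hence the terms $\log(n/|\Delta_i|)$ and $x\log c$ sum to at most the final value of $n+\log_2P$. The multinomial theorem gives $n^n\ge P\prod_i|\Delta_i|^{|\Delta_i|}$, so $\log_2P\le B$.

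It remains to bound $q\log n$. At least $q$ of the final $q+1$ gaps have a size $s\le n/2$. Each of them contributes
$$s\log_2(n/s)\;\ge\;\log_2(n/s)+s-1\;\ge\;\log_2n$$
to $B$. ∎

## 6 Data Structure

We rely on the following two results.

- **Selection** [BFPRT73]. The $\ell$ smallest elements of an unsorted list can be found in worst-case linear time.
- **Access lemma** [ST85, Lemma 1]. Give the nodes of a splay tree positive weights of total $W$, and let $w(v)$ be the weight of the subtree of $v$. Under the potential $\sum_v\log_2w(v)$, splaying $v$ takes at most $3\log_2(W/w(v))+1$ amortized rotations.

All time bounds are amortized until Section 9, unless stated otherwise.

### 6.1 The Gap Data Structure

We store the gaps, in order, as the nodes of a splay tree. Each node holds its key range and the number of elements in its subtree. A descent from the root can thus locate a key, or locate a cut by (Q1).

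**Lemma 3 (Gap data structure).** *Finding the gap $\Delta$ for a key and incrementing its size takes $O(\log(n/|\Delta|))$ time. Each of the following takes $O(\log n)$ time: locating a cut, finding a neighboring gap, shrinking or removing a gap, replacing a gap by two, splitting the tree between two gaps, and concatenating two trees.*

*Proof.* Weight each gap by its size, and splay every gap we access. By the access lemma, an access to $\Delta$ costs $O(\log(n/|\Delta|))$. Incrementing the weight of the root raises the potential by at most $1$.

Each of the other changes is made at the root after $O(1)$ accesses. In particular, to concatenate two trees, or the subtrees of a removed root, we splay the last gap of the left tree and attach the right tree to it. Such a change affects $O(1)$ terms of the potential, each of which lies between $0$ and $\log_2n$. ∎

### 6.2 The Tournament Data Structure

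A *tournament* of capacity $N$ stores at most $N$ elements in a forest with levels $V_0,V_1,\dots$. Each element is carried by one leaf in $V_0$. Each node of $V_{j+1}$ has one or two children in $V_j$ and carries the element of a child with smallest key. The nodes carrying an element thus form a path upward from its leaf, called its *tower*.

A node is *single* if it is a root or an only child. A tournament is *flat* if it consists of leaves only.

Each element points to the top of its tower, and each node points to its level. Each level keeps doubly-linked lists of its nodes and of its roots, and counts its nodes and its single nodes. This bookkeeping costs $O(1)$ per node or edge changed.

There are three updates, each of which preserves the definition above.

- `Add(e)` creates a leaf without a parent.
- `Decrease(e, k')` lowers the key of $e$ and detaches the top of its tower from its parent, if there is one.
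- `Remove(X)` deletes the towers of the elements of $X$.

To *play* a level, we group its roots into pairs and at most one leftover, and give each group a new parent. The following rule turns a nonempty forest into one tree.

> **(A) Repairing a tournament.** For $j=0,1,\dots$, play $V_j$ as long as fewer than half of its nodes are single. At the first level $V_j$ where at least half are single, discard all higher levels. Then play $V_j,V_{j+1},\dots$ until reaching a level with just one node.

Such a first level exists because the top level consists of roots. The last operation is the following.

- `Smallest(ℓ)` applies Rule (A) and starts with the set containing the root. Going down, it lets $C_j$ be the $\ell$ smallest children of the nodes in $C_{j+1}$, or all these children if there are fewer. It returns the elements of $C_0$.

### 6.3 Representation of Gaps

A gap $\Delta$ consists of three *zones* $L\le M\le R$. The zones $L$ and $M$ are tournaments, and $R$ is a tournament for the reversed order. Each element points to its zone and its gap.

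To *build* a gap from $n_0$ elements, we select the smallest $\lfloor n_0/3\rfloor$ for $L$ and the largest $\lfloor n_0/3\rfloor$ for $R$, and put the rest in $M$. All three zones start flat and have capacity $N=2n_0$. The smallest and largest keys of $M$ at this time are stored as the keys separating the zones. Building takes $O(n_0)$ worst-case time, and `Construction` builds one gap.

> **(B) Rebuilding a gap.** Let $t$ count the elements added to or removed from the zones since the gap was built. If an update or a cut leaves $t\ge n_0/9$, build the gap anew.

**Lemma 4 (Zone sizes).** *After Rule (B) is applied, $N=\Theta(|\Delta|)$, and both $|L|$ and $|R|$ lie strictly between $|\Delta|/5-1$ and $|\Delta|/2$.*

*Proof.* Since $t<n_0/9$, we have $8n_0/9<|\Delta|<10n_0/9$. For the same reason, $|L|$ and $|R|$ lie strictly between $2n_0/9-1$ and $4n_0/9$. ∎

In particular, $L$ is nonempty if $|\Delta|>5$. We find the minimum of such a gap by calling `Smallest(1)` on $L$, and that of a smaller gap by a scan. The maximum is found symmetrically.

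### 6.4 Insertion and Deletion

To insert $e$, we find its gap, compare $e$ with the two keys separating the zones, and add it to the appropriate zone. In an empty dictionary, we build a gap from $e$.

To delete $e$, we remove it from its zone. If the gap becomes empty, we remove the gap and give its key range to a neighbor, if there is one. Both operations update the size of the gap in the splay tree.

### 6.5 Query

We locate a gap $\Delta$ that contains the cut, and two more tests locate a zone that contains it. Borders are included in both cases.

1. **The cut is in $M$, or $|\Delta|\le5$.** We apply (Q2) to $Z=\Delta$, partition $\Delta$ at the cut, and build a gap from each nonempty part.
2. **Otherwise, the cut is in $L$** (or symmetrically in $R$). By Lemma 4, the part of $\Delta$ left of the cut is the smaller one, so it has $x$ elements. For $\ell=1,2,4,\dots$, we let $Z$ be the result of `Smallest(ℓ)` on $L$. We stop when $Z=L$, or when a test at the right border of $Z$ places the cut at or before that border. Then (Q2) gives $x$. If $x>0$, we select the $x$ smallest elements of $Z$, remove them from $L$, and build a gap from them. The other elements keep the gap record and zones of $\Delta$.

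If two gaps result, they replace $\Delta$ in the splay tree. As their separating key we take the key nearest to the cut in a newly built part. Finally, we find the maximum of the gap left of the cut and the minimum of the gap right of it, where these exist, and answer the query by (Q2).

### 6.6 Change-Key

Suppose the new key lies in the range of the element's gap. There are two shortcuts.

1. If the element's zone is flat, we remove the element and add it to the zone for its new key.
2. If the element is in $L$ and its key does not increase, or it is in $R$ and its key does not decrease, we call `Decrease`.

In every other situation we delete the element and insert it with its new key.

## 7 Analysis

### 7.1 Tournaments

**Lemma 5 (Tournament runtimes).** *In a tournament of capacity $N$,* `Add` *and* `Decrease` *take $O(1)$ time, as does removing one element from a flat tournament. For $1\le\ell\le N$, removing $\ell$ elements takes $O(\ell\log(N/\ell))$ time. Within the same bound,* `Smallest(ℓ)` *returns the $\ell$ smallest elements, or all elements if there are fewer.*

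*Proof.* The potential is a sufficiently large constant times the number of single nodes. Each of the three constant-time operations creates at most two single nodes.

*Level sizes.* Suppose the first phase of Rule (A) plays $V_j$. Afterwards every node of $V_j$ has a parent, and the number $s$ of single nodes in $V_j$ is still below $|V_j|/2$. Hence
$$|V_{j+1}|=(|V_j|+s)/2\le\tfrac34|V_j|.$$
In the second phase, $|V_{j+1}|=\lceil|V_j|/2\rceil\le\frac34|V_j|$, because $|V_j|\ge2$. Only Rule (A) creates nodes above $V_0$, so $|V_j|\le(3/4)^jN$ holds after each repair and until the next one. There are thus $O(\log N)$ levels, and
$$\sum_{j\ge0}\min(\ell,|V_j|)\;\le\;\ell\,\lceil\log_{4/3}(N/\ell)\rceil+4\ell\;=\;O(\ell\log(N/\ell)).\tag{1}$$

*Repair.* In the first phase, pairing two roots replaces two single nodes by one, which pays for the step. Leftovers cost $O(1)$ per level.

The second phase, starting at $V_j$, takes $O(|V_j|)$ time; freeing a discarded node is charged to its creation. Before this phase, the levels from $j$ upward contain at least $|V_j|/2$ single nodes. Afterwards they contain at most one per level. Rule (A) therefore costs $O(\log N)$, which is $O(\ell\log(N/\ell))$.

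*Removal.* The towers of $\ell$ elements contain at most $\min(\ell,|V_j|)$ nodes of $V_j$. A surviving node becomes single only if its sibling is deleted. So (1) bounds both the time and the increase in potential.

*Selection.* Computing $C_j$ is one selection among at most $2\min(\ell,|V_{j+1}|)$ candidates, so (1) bounds the time. We show by downward induction that $C_j$ consists of $\min(\ell,|V_j|)$ smallest nodes of $V_j$. This holds at the root.

Suppose $v\in V_j$ is not a candidate. Then its parent lies outside $C_{j+1}$. Hence $C_{j+1}$ has $\ell$ nodes, whose keys are at most that of the parent and thus at most that of $v$. Each of these nodes has a child with the same key. So $\ell$ candidates are no larger than $v$, and $v$ is not needed. ∎

Building a gap costs $O(n_0)$, including the potential of its leaves. A rebuild under Rule (B) costs $O(n_0+t)=O(t)$. We charge it as $O(1)$ per element added or removed and ignore it from now on.

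### 7.2 Insertion and Deletion

By Lemmas 3 and 5, an insertion into $\Delta$ costs $O(\log(n/|\Delta|))$, and a deletion costs $O(\log n)$.

### 7.3 Query

The work in the splay tree and the search for the two elements adjacent to the cut cost $O(\log n)$.

Case 1 costs $O(|\Delta|)$. This is $O(x+1)$, since either $|\Delta|\le5$ or $x\ge\min(|L|,|R|)>|\Delta|/5-1$.

In Case 2, the doubling continues past $\ell$ only if $\ell\le x$. If $x=0$, there is thus one call to `Smallest`, at cost $O(\log n)$. Otherwise the last value $\lambda$ of $\ell$ satisfies $x\le\lambda\le2x\le N$. By Lemma 5, the calls cost, up to a constant factor,
$$\sum_{j\ge0}\frac{\lambda}{2^j}\Bigl(j+\log\frac N\lambda\Bigr)=O\Bigl(x\log\frac Nx\Bigr).$$
The same bound covers processing $Z$, removing $x$ elements, and building their gap. Since $N=\Theta(|\Delta|)=\Theta((1+c)x)$, this is $O(x\log c)$.

### 7.4 Change-Key

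**Lemma 6 (Flat zones).** *Zone $M$ is always flat. Zone $L$ is flat unless the left end of its gap is queried, and symmetrically for $R$.*

*Proof.* Zones start flat and remain so until `Smallest` is called on them. It is never called on $M$. It is called on $L$ in two situations. In Case 2 of a query, the cut becomes the left end of the gap that keeps $L$. When we look for the minimum of a gap, here or in Section 8, its left end is the position of a cut or a merge. ∎

Consider a cheap key change. If the element's zone is flat, the first shortcut applies. Otherwise, by symmetry, the element is in $L$. The left end is then queried by Lemma 6, and it is the nearer end because $|L|<|\Delta|/2$. So the key does not increase, and the second shortcut applies.

Both shortcuts cost $O(1)$ by Lemma 5, and neither touches the splay tree. Any other key change costs $O(\log n)$ by Section 7.2.

### 7.5 Improved Insertion

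The $O(\log q)$ bound requires no change to the algorithm. An insertion exceeds it only in a very small gap, and the insertion itself makes that gap grow. In the following lemma, a key change without a shortcut counts as a deletion and an insertion.

**Lemma 7 (Few queries).** *In any operation sequence, the insertion costs $\ln(n/|\Delta|)$ are covered by the following charges: $\min(\ln(n/|\Delta|),\,3\ln(q+1))$ per insertion, $\ln n$ per deletion, and $O(1)$ per element inserted or given to* `Construction`.

*Proof.* Write $\ln^+y=\max(\ln y,0)$. Give each dictionary the potential
$$\Psi=\sum_{i=1}^m\;\sum_{s\ge|\Delta_i|}\ln^+\frac hs,\qquad\text{where } h=\frac n{(q+1)^3}$$
and $s$ ranges over the integers. As a function of $h$, each inner sum is continuous and vanishes for $h\le1$. Its slope lies between $0$ and $\lfloor h\rfloor/h\le1$. Since $m\le q+1$, we have $0\le\Psi\le n/(q+1)^2$.

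An insertion into $\Delta$ removes the term $\ln^+(h/|\Delta|)$. It also raises $h$ by $(q+1)^{-3}$, which raises $\Psi$ by at most $1$. Its cost plus the change in $\Psi$ is therefore at most
$$\ln\frac n{|\Delta|}-\ln^+\frac h{|\Delta|}+1=\min\Bigl(\ln\frac n{|\Delta|},\;3\ln(q+1)\Bigr)+1.$$
An insertion into an empty dictionary leaves $\Psi=0$. A deletion lowers $h$ and adds at most one term, of value at most $\ln n$.

After a construction, query, split, or merge, we pay for the entire potential of each resulting dictionary by charging $1/(q+1)^2$ to each of its elements. The values of $q$ at which an element is charged strictly increase. Each element thus pays at most $\sum_{j\ge1}j^{-2}<2$ over its lifetime. ∎

Hence an insertion costs $O(\min(\log(n/|\Delta|),\log q))$, and the other bounds change only by constant factors.

## 8 Bulk Update Operations

For `Split(r)`, we perform a query with cut $r$ and split the splay tree at that boundary. The outer key ranges of both parts become unbounded. By Lemma 3, this adds $O(\log n)$ to the cost of the query.

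For `Merge(T1, T2)` with both dictionaries nonempty, we find the minimum of the first gap of $T_2$. Its key becomes the separating key between the two dictionaries, and we concatenate their splay trees. By Lemmas 3 and 5, this costs $O(\log n)$.

## 9 Worst-Case Updates

*Proof of Theorem 1.* All potentials above are nonnegative and initially zero. Sections 6–8 therefore establish the per-operation bounds simultaneously in the amortized sense. `Construction` also meets its bound in the worst case.

The operations `Insert`, `Delete`, `ChangeKey`, and `Merge` report nothing about the stored keys, so we may postpone them. Each call appends its arguments to a queue shared by all dictionaries. `Insert` and `Merge` also allocate and return the record that will represent the new element or dictionary. A query or split first executes the queued calls in order. Each of the four updates now takes $O(1)$ worst-case time.

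The same calls are executed on the same states as before, only later. Thus the answers and the gaps are unchanged. On every prefix of the operation sequence, the total work is at most that of immediate execution plus $O(1)$ per call, so all amortized bounds still hold. Lemma 2 now gives the total of $O(B+n)$. ∎

## 10 Conclusion and Open Problems

The performance theorem for lazy search trees, without its $\log\log$ terms, follows from level-by-level selection in a tournament and the access lemma. We leave two questions.

1. Can tournaments on blocks of elements achieve the same running times with the $O(\min(q,n))$ pointers of [SW20]?
2. Sandlund and Zhang obtain worst-case query times in gaps with two queried ends by using Brodal queues. Is there a worst-case version of Rule (A) that gives this by elementary means?
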